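\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}

\title{Universal affine atomic lengths:\\ a characterisation up to a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We determine, up to a power of a logarithm, which dominant weights of affine type $A$ have a universal atomic length. To a weight $\Lambda$ with largest coefficient $A$ we attach an explicit number $\gamma(\Lambda)$, computed from the values of $\Lambda$ on the positive coroots. Universality implies $\gamma(\Lambda)\geq1$, and we prove that it follows from $\gamma(\Lambda)\geq C(\log 2A)^{24}$, with $C$ independent of the rank and of the level. We also show that the logarithmic factor cannot be removed. For large quantum characteristic, this extends the Granville--Ono theorem to all Ariki--Koike algebras whose multicharge has distinct residues, and proves the refinement of that theorem conjectured by Chapelier-Laget, Gerber, Jacon and Lecouvey. Finally, we prove their conjecture that the entropy in type $C_n^{(1)}$ is universal for every $n\geq4$, and we obtain their signed analogue of Hall's theorem for all abelian groups of odd prime power order.
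\end{abstract}
\hrule

\section*{Introduction}

\subsubsection*{From core partitions to universal weights}

Granville and Ono \cite{GO} proved that, for $n\geq4$, there are $n$-cores of every size. The $n$-cores label the orbit of the fundamental weight $\Lambda_0$ under the Weyl group $W$ of type $A_{n-1}^{(1)}$, and the same question makes sense for any dominant weight $\Lambda$. The size is then replaced by the \emph{atomic length} of Chapelier-Laget and Gerber \cite{CG},
\[
\sL_\Lambda(w)=\mathrm{ht}(\Lambda-w\Lambda),\qquad w\in W.
\]
We call $\Lambda$ \emph{universal} if $\sL_\Lambda(W)=\N$. By the work of Jacon and Lecouvey \cite{JL}, this means that the Ariki--Koike algebras attached to $\Lambda$ have a block of defect zero in every rank.

Chapelier-Laget, Gerber, Jacon and Lecouvey \cite{CGJL} showed that the sum of all fundamental weights is universal for $n\geq5$. They raised the problem of characterising the universal weights \cite[\S3.5]{CGJL}, for which they record one general necessary condition: some coefficient of $\Lambda$ must equal $1$. Gerber and Norton \cite{GN} have since treated further weights, for small $n$ and small level, by computing generating functions. The difficulty in general is that $\sL_\Lambda$ is an inhomogeneous quadratic polynomial subject to congruence conditions, and that every integer has to be represented, including the small ones.

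\subsubsection*{Complete sequences of roots, and universality}

Our main result addresses this problem for all weights and all ranks at once. Let $\Sigma(y)$ be the sum of those values $\langle\Lambda,\beta^\vee\rangle$, for $\beta$ a positive real root, which do not exceed $y$. Every atomic length is a sum of such values over distinct roots. Hence a universal weight satisfies $\Sigma(y)\geq y$ for all integers $y\geq 1$. If arbitrary sets of roots were allowed, this condition would also be sufficient, by Brown's criterion for complete sequences \cite{Brown}. However, only inversion sets are allowed.

We prove in Theorem \ref{main} that this restriction costs at most a power of a logarithm. Writing $\ell$ for the level of $\Lambda$ and $A$ for its largest coefficient, we have
\[
\min_{1\leq y\leq\ell}\frac{\Sigma(y)}{y}\geq C(\log 2A)^{24}
\quad\Longrightarrow\quad \Lambda\text{ is universal}\quad\Longrightarrow\quad
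\min_{1\leq y\leq\ell}\frac{\Sigma(y)}{y}\geq1 .
\]
The first implication becomes false if $24$ is replaced by any exponent less than $1/2$. We do not determine the optimal exponent, and the theorem does not decide the weights lying between the two bounds.

One ingredient comes from \cite[\S6]{CGJL}: translations on a few coordinates give an arithmetic progression, by the four-square theorem, and the remaining coordinates are used to fill its gaps. For a general weight, the gaps have to be filled on about $\log A$ different scales, which compete for the same coordinates. Most of the proof consists in sharing the coordinates among them.

Next, we draw three consequences, valid for large $n$. Every nonempty sum of distinct fundamental weights is universal (Corollary \ref{free}). The refined Granville--Ono conjecture of \cite[\S3.6]{CGJL} holds (Corollary \ref{refined}). Random weights with coefficients at most $A$ cease to be universal at $A=n^{1+o(1)}$ (Corollary \ref{random}). Our constants are effective but very large, so these corollaries leave the small values of $n$ untouched.

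Lastly, we turn to the entropy in type $C_n^{(1)}$. Its universality for $n\geq4$ is conjectured in \cite[\S5.2]{CGJL}, and proved there for $2n+1$ prime through a signed analogue of Hall's theorem \cite{Hall}. We extend this analogue to prime powers (Theorem \ref{hall}) and prove the universality conjecture in full (Theorem \ref{typeC}). For general composite moduli, the signed Hall conjecture of \cite[\S5.3]{CGJL} is not settled here.

\medskip

Section \ref{s1} sets up the notation and states the criterion. Section \ref{s2} proves the sufficient condition, and Section \ref{s3} shows that a logarithmic factor is needed. The applications to cores and blocks are in Section \ref{s4}. Section \ref{s5}, on type $C_n^{(1)}$, can be read independently.

\section{The atomic length and the masses of the roots}\label{s1}

\subsection{Statement of the criterion}

Let $n\geq2$ and let $\Lambda=\sum_{i=0}^{n-1}a_i\Lambda_i$ be a nonzero dominant weight of type $A_{n-1}^{(1)}$. Put $\ell=\sum a_i$ and $A=\max a_i$. Reading the indices of the $a_i$ and of the simple roots $\alpha_i$ modulo $n$, choose integers $(t_i)_{i\in\Z}$ with $t_{i+1}-t_i=a_i$. This sequence is nondecreasing and satisfies $t_{i+n}=t_i+\ell$.

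The positive real roots are the sums $\beta=\alpha_i+\dots+\alpha_{j-1}$ with $i<j$ and $i\not\equiv j\pmod n$. We identify $\beta$ with the \emph{pair} $\{i,j\}$, taken up to translation by $n\Z$. Its \emph{length} is $j-i$ and its \emph{mass} is $\langle\Lambda,\beta^\vee\rangle=t_j-t_i$. The mass of a set of pairs is the sum of their masses.

\begin{Def}
For an integer $y\geq1$, let $\Sigma(y)$ be the total mass of the pairs of mass at most $y$. Set
\[
\gamma(\Lambda)=\min_{1\leq y\leq\ell}\Sigma(y)/y .
\]
\end{Def}

\begin{Th}\label{main}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item If $\Lambda$ is universal, then $\gamma(\Lambda)\geq1$.
\item If $\gamma(\Lambda)\geq C(\log 2A)^{24}$, then $\Lambda$ is universal.
\item There are non-universal weights with $A$ arbitrarily large and
$\gamma(\Lambda)\geq c\,(\log A/\log\log A)^{1/2}$.
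\end{enumerate}
\end{Th}

Part (1) is elementary. For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, the roots $\beta_k=s_{i_r}\cdots s_{i_{k+1}}\alpha_{i_k}$ are positive and distinct, and a telescoping sum gives
\begin{equation}\label{inv}
\sL_\Lambda(w)=\sum_{k=1}^r\langle\Lambda,\beta_k^\vee\rangle .
\end{equation}
If this equals $y$, then each term is at most $y$, so that $y\leq\Sigma(y)$.

\begin{Exa}
Take $\Lambda=a\Lambda_0+\Lambda_1$ with $a\geq2$. Then $\ell=a+1$, and $\Sigma(y)=n-1$ for $1\leq y<a$. So $\Lambda$ is not universal if $a>n$, and it is universal if $C(a+1)(\log2a)^{24}\leq n-1$.
\end{Exa}

\subsection{Arrangements}

We view $W$ as the group of affine permutations of $\Z$. An \emph{arrangement} is a sequence $\tau=t\circ w^{-1}$ with $w\in W$. Put
\begin{equation}\label{L}
L(\tau)=\frac1{2n\ell}\sum_{i \bmod n}\Big((n\tau_i-\ell i)^2-(nt_i-\ell i)^2\Big),
\end{equation}
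where the summand depends only on $i$ modulo $n$. For $p\not\equiv q\pmod n$, the \emph{exchange} $(p\ q)$ swaps the entries in positions $p+kn$ and $q+kn$, for all $k\in\Z$. By \eqref{L}, it adds
\begin{equation}\label{exch}
(q-p)(\tau_q-\tau_p)
\end{equation}
to $L(\tau)$. On the other hand, $\sL_\Lambda(s_iw)-\sL_\Lambda(w)=\langle w\Lambda,\alpha_i^\vee\rangle=\tau_{i+1}-\tau_i$. By induction on the length of $w$, we get $L(t\circ w^{-1})=\sL_\Lambda(w)$. This is a form of the polynomial expression in \cite[\S3.3]{CGJL}.

An arrangement is \emph{supported} on a set of residues modulo $n$ if it comes from some $w$ fixing all integers outside these residues. Arrangements with disjoint supports can be superposed, and by \eqref{L} their values of $L$ add up. We often identify a set of residues with its preimage in $\Z$.

\section{Proof of the sufficient condition}\label{s2}

In this section we prove Theorem \ref{main}(2). Let $T_0$ be a large absolute integer constant and put $T=\max(T_0,\lceil2\log_2(2A)\rceil)$. We use without comment the numerical inequalities which hold for large $T$. It suffices to show that $\Lambda$ is universal whenever
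\begin{equation}\label{hyp}
\Sigma(y)\geq T^{24}y\qquad(1\leq y\leq\ell).
\end{equation}
Each ordered couple of residues gives at most one pair of mass $1$. Hence $\Sigma(1)\leq n^2$, and we have
\[
n\geq T^{12},\qquad A\leq2^{T/2}.
\]
The case $\ell=1$ is the Granville--Ono theorem, so we assume $\ell\geq2$.

Given $N\in\N$, we first approach it with a translation. We then reduce the error through at most $T$ scales, each of which uses its own set of residues. The last error is cancelled by pairs of mass $1$.

\subsection{Translations and short pairs}

\begin{Lem}\label{transl}
Among any $2T$ intervals of $T$ integers, pairwise disjoint modulo $n$, there are four with the following property. For some integer $1\leq d\leq T$, every element of $n\ell d\,\N$ is the value of $L$ at an arrangement supported on their union.
\end{Lem}

\begin{proof}
Let $J$ be one of the intervals, with first element $p$. As $X$ runs over the subsets of $J$, the triple
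\[
\Big(|X|,\ \sum_{i\in X}(i-p),\ \sum_{i\in X}(t_i-t_p)\Big)
\]
takes at most $(T+1)(T^2+1)(T^2A+1)<2^T$ values. Two subsets with the same triple give a nonzero $x\in\{0,\pm1\}^J$ with $\sum x_i=\sum ix_i=\sum t_ix_i=0$. Write $\sum x_i^2=2d$, so that $1\leq d\leq T/2$.

For $k\in\Z$, the formula $\tau_i=t_i+k\ell x_i$ ($i\in J$) defines an arrangement supported on $J$, and \eqref{L} gives $L(\tau)=n\ell dk^2$. Four of the intervals have the same $d$, and we conclude by Lagrange's four-square theorem.
\end{proof}

Call a pair \emph{short} if its length is at most $n/2$. Let $\Sigma'(y)$ be the contribution of the short pairs to $\Sigma(y)$.

\begin{Lem}\label{short}
If $1\leq k\leq n/2$ and $y\geq\min(kA,\ell)$, then $\Sigma'(y)\geq\ell k(k+1)/2$. In particular $\Sigma'(\ell)\geq n^2\ell/10$. Under \eqref{hyp}, we also have $\Sigma'(y)\geq T^{24}y/10$ for $1\leq y\leq\ell$.
\end{Lem}

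\begin{proof}
For $r\leq n/2$, the $n$ pairs of length $r$ have total mass $r\ell$, and each has mass at most $\min(rA,\ell)$. This proves the first two claims, and the third one for $y=\ell$.

Let $y<\ell$. A pair of mass at most $y$ has length $r<n$. If it is not short, cut it into two short pairs of lengths $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. This preserves the total mass, and each short pair arises at most four times. Hence $\Sigma(y)\leq5\Sigma'(y)$.
\end{proof}

\subsection{The pairs of mass one}

A \emph{fibre} is a maximal interval on which $t$ is constant. The number $\Sigma(1)$ is the sum, over the residues $i$ with $a_i=1$, of the product of the sizes of the fibres of $i$ and $i+1$. We distinguish the following cases.

\smallskip
\noindent\textbf{Case I.} At least $T^3$ residues satisfy $a_i=1$. We put $U=\emptyset$ and $y_1=1$.

\smallskip
\noindent\textbf{Case II.} Fewer than $T^3$ residues do. Let $R$ be the largest size of a fibre containing $i$ or $i+1$ for some $i$ with $a_i=1$. Then $T^3R^2\geq\Sigma(1)$, so $R\geq T^{10}$. After applying a diagram automorphism and adding a constant to $t$, we may assume that
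\[
t_0=-1,\qquad t_1=\dots=t_R=0<t_{R+1}.
\]
Since $\ell\geq2$, we have $R\leq n-1$. We put $z=\lfloor R/T^3\rfloor$ and $y_1=\min(\ell,\lfloor z/T^4\rfloor)$. There are two subcases.
\begin{itemize}
\item \textbf{Case IIa:} $t_{R+1}=1$ and $R\leq n-2$. We put $U=\{0,R+1\}$.
\item \textbf{Case IIb:} otherwise. We put $U=\{0\}$. Here either $t_{R+1}\geq2$, or else $R=n-1$, $t_n=1$ and $t_{n+1}=2$. In both situations,
\begin{equation}\label{noone}
t_i=1\quad\Longrightarrow\quad i\equiv0\pmod n .
\end{equation}
\end{itemize}
The residues of $U$ are kept for the last step of the proof.

\subsection{The choice of the scales}

At a given scale, the available mass is either spread over many indices or concentrated at one of them. The next definition covers both situations.

\begin{Def}
A \emph{frame} of scale $y$ and mass $\sigma$ consists of:
\begin{itemize}
\item disjoint intervals of $\Z$, called \emph{cells}, on each of which $t$ varies by at most $4y$, and whose union has pairwise distinct residues modulo $n$;
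\item a set $\Gamma$ of pairs of total mass $\sigma$, each contained in a cell;
\item at most one distinguished index of the cells, called the \emph{apex}.
\end{itemize}
For every index other than the apex, we require that the pairs of $\Gamma$ containing it have total mass at most $\sigma/T^7$.
\end{Def}

\begin{Prop}\label{frames}
There are integers $y_1<\dots<y_m=\ell$, with $y_1$ as above and $m\leq T$, and frames $\Gamma_j$ of scale $y_j$ and mass $\sigma_j$, such that
\[
\sigma_j\geq T^{16}y_j,\qquad y_{j+1}\leq\sigma_j/T^6\quad(j<m),\qquad\sigma_m\geq n^2\ell/40 .
\]
Moreover, the apexes and the elements of $U$ are pairwise distinct modulo $n$.
\end{Prop}

\begin{proof}
Given $y_j$, we construct below a frame with
\begin{equation}\label{sigma}
\sigma_j\geq\frac{\Sigma'(y_j)}{32\,T^7}\geq T^{16}y_j .
\end{equation}
We stop if $y_j=\ell$. Otherwise we put $y_{j+1}=\min(\ell,\lfloor\sigma_j/T^6\rfloor)$. The scales thus at least double until they reach $\ell$. If $T^8A\leq y_j<\ell$, then Lemma \ref{short} with $k=T^8$ gives $y_{j+1}=\ell$. So there are at most $\log_2(T^8A)+3\leq T$ steps.

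Write $y=y_j$. For $p\in\Z$, let $D_p$ be the total mass of the short pairs $\{p,q\}$ of mass at most $y$.

\smallskip
\emph{Suppose first that $D_p\leq\Sigma'(y)/(4T^7)$ for all $p$.} This holds when $y=\ell$, because $D_p\leq n\ell$. Choose a window of $n$ consecutive integers, uniformly modulo $n$. Independently, choose $\theta$ uniformly in $\{0,\dots,2y-1\}$, and cut the window into cells according to the value of $\lfloor(t_i+\theta)/2y\rfloor$.

A short pair of mass at most $y$ has a translate in the window with probability at least $1/2$. This translate then lies in one cell with probability at least $1/2$. For some choice, the pairs caught in this way have total mass at least $\Sigma'(y)/4$, and they form a frame without apex. This gives \eqref{sigma}, and also the bound on $\sigma_m$.

\smallskip
\emph{Suppose now that $D_p>\Sigma'(y)/(4T^7)$ for some $p$.} Then $y<\ell$ and $D_p\geq T^{17}y/40$. Call an index \emph{used} if it is congruent to an element of $U$ or to an earlier apex. We claim that, for some unused index $p'$,
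\begin{equation}\label{star}
\text{the pairs $\{p',q\}$ of length $<n$ and mass $\leq2y$ have total mass $\geq D_p/4$.}
\end{equation}
Admit this for a moment. Consider the pairs $\{p',q\}$ of length less than $n$ and mass at most $4y$, and split them according to the sign of $q-p'$. Let $\Gamma_j$ be the part with the larger mass. Its union is an interval, which we take as the only cell, with apex $p'$. We have $\sigma_j\geq D_p/8$, which gives \eqref{sigma}. Every other index lies in a single pair, of mass at most $4y\leq\sigma_j/T^7$. So $\Gamma_j$ is a frame.

To prove the claim, we first attach to each used index $u$ an integer $\eta\geq1$ such that:
\begin{enumerate}[(i)]
\item on one side of $u$, the $2T$ nearest indices $q$ satisfy $|t_q-t_u|\leq\eta$;
\item the pairs $\{u,q\}$ of length less than $n$ and mass less than $2\eta$ have total mass at most $T^8y$.
\end{enumerate}
For $u\in U$, take $\eta=1$. The fibre $[1,R]$ gives (i). By maximality of $R$, the mass in (ii) is at most $2R$, and $2R\leq4T^7y_1$ because $y_1<\ell$. For the apex $u$ of $\Gamma_i$, with $i<j$, take $\eta=2y_i$. Statement \eqref{star} at step $i$ involves more than $4T$ pairs, which gives (i) since $t$ is monotone. The mass in (ii) is at most $2\sigma_i$, and $2\sigma_i\leq4T^6y_{i+1}$ because $y_{i+1}<\ell$.

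If $p$ is unused, \eqref{star} holds with $p'=p$. Otherwise, as fewer than $2T$ residues are used, (i) provides an unused $p'$ with $|p'-p|\leq2T$ and $|t_{p'}-t_p|\leq\eta$. Let $\{p,q\}$ be a short pair of mass $\mu$, with $2\eta\leq\mu\leq y$. Then $\{p',q\}$ has length less than $n$ and mass between $\mu/2$ and $2y$. By (ii), these new pairs have total mass at least $(D_p-T^8y)/2\geq D_p/4$. This proves \eqref{star}.
\end{proof}

\subsection{Sharing the residues among the scales}

We reserve a set $F$ of residues, made of the following disjoint parts, chosen in this order.
\begin{enumerate}
\item The set $U$ and the apexes.
\item In Case I, a family of $4T^2$ pairs $\{i,i+1\}$ with $a_i=1$, the indices $i$ being at mutual distance at least $4$ modulo $n$. In Case IIa, a set $Q$ of $T+1$ indices in $[R+1-3T,R]$. In Case IIb, nothing.
\item Four intervals of $T$ integers, given by Lemma \ref{transl}.
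\end{enumerate}
These choices are possible because $n\geq T^{12}$ and because Case I offers $T^3$ indices with $a_i=1$. We have $|F|\leq9T^2$ in Case I and $|F|\leq7T$ in Case II. In all cases, any $T^2$ consecutive integers include at least $8T$ integers outside $F$.

In Case II, the fibre $[1,R]$ contains $T^3$ disjoint intervals of $z$ integers. At most $7T$ of them meet $F$. A pair meets at most two of them modulo $n$, so for each $j$ at most $8$ of them are met by pairs of $\Gamma_j$ of total mass exceeding $\sigma_j/4$. We can therefore fix an interval of integers
\[
Z=(b-z,b]\subseteq[1,R],
\]
disjoint from $F$, such that for every $j$ the pairs of $\Gamma_j$ meeting $Z+n\Z$ have total mass at most $\sigma_j/4$. In Case I, we put $Z=\emptyset$.

\begin{Lem}\label{colour}
There are pairwise disjoint sets of residues $B_1,\dots,B_m$ such that, for each $j$:
\begin{enumerate}[\upshape(a)]
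\item $B_j\cap F$ consists of the apex of $\Gamma_j$, and is empty if there is no apex;
\item any $T^2$ consecutive integers include an element of $B_j$;
\item the pairs of $\Gamma_j$ contained in $B_j\setminus(Z+n\Z)$ have total mass at least $\sigma_j/T^3$.
\end{enumerate}
\end{Lem}

\begin{proof}
List the residues outside $F$ in cyclic order, and cut the list into groups of between $2T$ and $4T$ consecutive terms. Colour each group with $1,\dots,T$, using every colour at least twice. Then permute the colouring of each group uniformly at random, independently. Let $B_j$ consist of the residues of colour $j$ and of the apex of $\Gamma_j$, if any. Property (a) is clear, and (b) holds because any $8T$ consecutive terms of the list contain a whole group.

Let $X_j$ be the mass in (c). Discard the pairs of $\Gamma_j$ which meet $Z+n\Z$, or which contain an element of $F$ other than the apex of $\Gamma_j$. This loses a mass of at most $\sigma_j/4+9T^2\sigma_j/T^7\leq\sigma_j/2$. Each remaining pair lies in $B_j$ with probability at least $2/(4T)^2$. Hence $\mathbb{E}X_j\geq\sigma_j/(16T^2)$.

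Recolouring one group $K$ changes $X_j$ by at most the mass $c_K$ of the pairs of $\Gamma_j$ meeting $K$. By the definition of a frame, $c_K\leq4\sigma_j/T^6$, and clearly $\sum_Kc_K\leq2\sigma_j$. The Efron--Stein inequality \cite{Steele} bounds the variance of a function of independent variables by half the sum of the squares of such maximal changes. Thus $\operatorname{Var}X_j\leq4\sigma_j^2/T^6$, and Chebyshev's inequality gives
\[
\mathbb{P}\Big(X_j<\frac{\sigma_j}{32T^2}\Big)\leq\frac{4096}{T^2}<\frac1T .
\]
Since $m\leq T$, some colouring satisfies (c) for all $j$.
\end{proof}

\subsection{Paths with small steps}

A \emph{hole} of an arrangement $\tau$ is a position $u\in Z$ with $\tau_u\neq0$. Put $g_j=4T^2y_j$.

\begin{Lem}\label{path}
For each $j$, there is a finite sequence of arrangements supported on $B_j$, called the $j$-th \emph{path}, with the following properties.
\begin{enumerate}[\upshape(a)]
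\item The value of $L$ starts at $0$, changes by at most $g_j$ in absolute value at each step, and ends at or above $\sigma_j/T^3$.
\item Each term has at most one hole.
\item In Case IIb, if three consecutive terms $\tau$ each have a hole $u(\tau)$, then the three numbers $L(\tau)+u(\tau)$ are not all equal.
\end{enumerate}
\end{Lem}

\begin{proof}
Start from $t$ and treat the cells of $\Gamma_j$ one after the other. In a cell, list in increasing order the positions belonging to $B_j\setminus(Z+n\Z)$. Reverse the order of their entries by exchanging neighbours in this list, so that any two entries are swapped exactly once. By \eqref{exch}, each swap increases $L$ by at least the difference of the two entries. By Lemma \ref{colour}(c), the final value is at least $\sigma_j/T^3$.

Two neighbours $p<q$ of the list may be separated by a translate of $Z$. In that case, let $z_1<\dots<z_r$ be the elements of $B_j$ between them, and perform $(p\ q)$ as the succession of exchanges
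\begin{equation}\label{word}
(p\ z_1),\ (z_1\ z_2),\ \dots,\ (z_{r-1}\ z_r),\ (z_r\ q),\ (z_{r-1}\ z_r),\ \dots,\ (z_1\ z_2),\ (p\ z_1).
\end{equation}
Every exchange now involves two positions at distance at most $T^2$, holding entries from the same cell. This proves (a). During \eqref{word}, the entry from $p$ travels to $q$, and then the entry from $q$ travels to $p$. Only the travelling entry can create a hole, and there is no hole before or after \eqref{word}. This proves (b).

Three consecutive terms with holes occur within a single succession \eqref{word}. One of the two steps between them is therefore of the form $(z_k\ z_{k+1})$. Read in $Z$, this step moves an entry $e$ from a position $u$ to a position $u'\neq u$, in exchange for an entry $0$. By \eqref{exch}, it changes $L(\tau)+u(\tau)$ by $(1-e)(u'-u)$. Now $e=t_i$ for some $i\in B_j$, and $0\notin B_j$. So $e\neq1$ by \eqref{noone}, which proves (c).
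\end{proof}

\subsection{End of the proof}

By Lemma \ref{path}(a), for every $r\in[0,\sigma_j/T^3]$ the $j$-th path has a term with $r-g_j<L\leq r$. With $d$ as in Lemma \ref{transl}, Proposition \ref{frames} gives
\[
n\ell d\leq\frac{\sigma_m}{2T^3},\qquad g_{j+1}\leq\frac{\sigma_j}{2T^3}\quad(j<m).
\]
Let $M\in\N$. Subtract from $M$ the largest possible multiple of $n\ell d$, then suitable values from the paths $m,m-1,\dots,2$. By superposition, we obtain an arrangement $\tau'$ with fewer than $T$ holes and
\begin{equation}\label{rem}
0\leq r:=M-L(\tau')\leq\frac{\sigma_1}{2T^3}.
\end{equation}
It is supported on $B_2,\dots,B_m$ and the four reserved intervals. We now represent an arbitrary $N\in\N$.

\smallskip
\emph{Case I.} Take $M=N$. A term of the first path reduces the remainder to less than $g_1=4T^2$. Each of the $4T^2$ reserved exchanges $(i\ \ i+1)$ adds $1$, so $N$ is attained.

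\smallskip
\emph{Case II.} If $\tau_0=-1$ and $\tau_u=0$ with $1\leq u\leq R$, the exchange $(0\ u)$ adds exactly $u$ to $L(\tau)$. Applied to $t$, this represents $1,\dots,R$. So assume $N>R$, and take $M=N-b$.

We have $z\leq\sigma_1/(2T^3)$. Indeed, either $y_1=\lfloor z/T^4\rfloor$ and $\sigma_1\geq T^{16}y_1$, or $m=1$ and $\sigma_1\geq n^2\ell/40$. By \eqref{rem}, the first path thus ends at or above $r+z$. Note also that $g_1\leq4z/T^2$. If a term $\tau''$ of this path has value $v$, then superposing it with $\tau'$ leaves the remainder
\[
N-L(\tau')-v=b+r-v .
\]

In Case IIa, choose $\tau''$ with $r<v\leq r+g_1$. For $q\in Q$, the exchange $(q\ \ R+1)$ adds $R+1-q$, which lies in $[1,3T]$. This gives $T+1$ distinct possible remainders, all in $Z$ since $g_1+3T<z$. There are at most $T$ holes, so one of these remainders $u$ is not a hole. The exchange $(0\ u)$ then yields the value $N$.

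In Case IIb, cut $[r,r+z)$ into $T$ half-open intervals of length $z/T\geq3g_1$. One of them contains no $v$ for which $b+r-v$ is a hole of $\tau'$. The three terms of the first path which precede its first passage above this interval all have their value $v$ inside it. By Lemma \ref{path}(c), for one of these terms $\tau''$, the position $u=b+r-v\in Z$ is not a hole of $\tau''$ either. Superposing $\tau'$ and $\tau''$ and applying $(0\ u)$ gives the value $N$.

\smallskip
This completes the proof of Theorem \ref{main}(2).\qed

\section{Necessity of a logarithmic factor}\label{s3}

We now prove Theorem \ref{main}(3), using weights for which many scales are forced to use the same few positions. Let $s\geq1$ be an integer. Put $k=(s+3)^2$, $n=(s+1)k$ and $\ell=k^k$, and define $\Lambda$ by
\[
(t_1,\dots,t_n)=(-k^{k-1},\dots,-k,-1,\underbrace{0,\dots,0}_{sk}),\qquad t_{i+n}=t_i+\ell .
\]
Its largest coefficient is $A=a_0=k^k-k^{k-1}$. For $0\leq j<k$, there are at least $sk$ pairs of mass $k^j$, so that $\Sigma(y)\geq sk^{j+1}\geq sy$ whenever $k^j\leq y\leq k^{j+1}$. Hence $\gamma(\Lambda)\geq s$, and $s$ has the order of $(\log A/\log\log A)^{1/2}$.

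It remains to see that $\Lambda$ is not universal. Suppose $\sL_\Lambda(w)<a_0$. Then no root in \eqref{inv} involves $\alpha_0$, so $w$ permutes $\{1,\dots,n\}$. By \eqref{L},
\[
\sL_\Lambda(w)=\sum_{j=0}^{k-1}k^ju_j-K ,
\]
where $u_j\in[1,n]$ is the position of the entry $-k^j$, and $K$ is an integer independent of $w$.

Let $N\in[0,k^{k-1})$ be congruent to $-K$ modulo $k^{k-1}$, and note that $N<a_0$. If $\sL_\Lambda(w)=N$, then $k^{k-1}$ divides $\sum k^ju_j$. The carries
\[
c_j=k^{-j}\sum_{i<j}k^iu_i\qquad(0\leq j\leq k-1)
\]
are therefore integers, and $0\leq c_j<n/(k-1)\leq s+2$. For $j\leq k-2$ we have $u_j=kc_{j+1}-c_j$. So the $k-1$ distinct positions $u_0,\dots,u_{k-2}$ take at most $(s+2)^2$ values. As $(s+2)^2<k-1$, the integer $N$ is not represented.\qed

\section{Consequences for cores and blocks}\label{s4}

\subsection{Sums of distinct fundamental weights}

\begin{Cor}\label{free}
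There is an absolute constant $n_0$ such that, for $n\geq n_0$, the weight $\sum_{i\in I}\Lambda_i$ is universal for every nonempty $I\subseteq\Z/n\Z$.
\end{Cor}

\begin{proof}
Here $A=1$, and we may assume $\ell\geq2$. The sequence $t$ takes every integer value, so there are at least $n$ pairs of mass $y$ for each $1\leq y<\ell$. Hence $\Sigma(y)\geq ny$ for $y<\ell$, and $\Sigma(\ell)\geq n(\ell-1)$. Thus $\gamma(\Lambda)\geq n/2$, and Theorem \ref{main} applies for large $n$.
\end{proof}

In terms of blocks (see \cite{JL} and \cite[\S\S3.2--3.3]{CGJL}), this says the following. At a primitive $n$-th root of unity with $n\geq n_0$, every Ariki--Koike algebra whose multicharge has distinct residues modulo $n$ has a block of defect zero, whatever its rank and level.

\subsection{The refined Granville--Ono problem}

Let $\mathcal O$ be the set of $u\in\Z^n$ whose coordinates are distinct modulo $n$ and sum to $n(n-1)/2$. Up to an additive constant, the size of the $n$-core attached to $u$ is
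\[
P(u)=\frac n2\sum_{i=1}^nu_i^2+\sum_{i=1}^n(i-1)u_i .
\]
It is conjectured in \cite[\S3.6]{CGJL} that $P-P(0,1,\dots,n-1)$ represents every nonnegative integer on $\mathcal O$ when $n\geq6$. For large $n$, this is contained in the next statement.

\begin{Cor}\label{refined}
For all sufficiently large $n$, we have $P(\mathcal O)=\min P(\mathcal O)+\N$.
\end{Cor}

\begin{proof}
The formula $w(i)=u_{n+1-i}+1$, for $1\leq i\leq n$, identifies $\mathcal O$ with $W$. Up to a constant, $P(u)$ becomes $\frac1{2n}\sum_{i=1}^n(nw(i)-i)^2$. Now take
\[
\Lambda=(n^2-n+1)\Lambda_0+\Lambda_1+\dots+\Lambda_{n-1},
\]
so that $\ell=n^2$ and $t_i=i$ for $1\leq i\leq n$. Summing \eqref{L} over the representatives $w(1),\dots,w(n)$ shows that $\sL_\Lambda(w)$ is the same expression, up to a constant.

For $y<n$ we have $\Sigma(y)\geq\sum_{r\leq y}r(n-r)\geq(n-1)y$. For $n\leq y\leq n^2$ we have $\Sigma(y)\geq\binom{n+1}3\geq(n-1)y/6$. So $\gamma(\Lambda)\geq(n-1)/6$, while $A\leq n^2$, and Theorem \ref{main} applies for large $n$.
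\end{proof}

\subsection{The threshold for random weights}

\begin{Cor}\label{random}
Let $a_0,\dots,a_{n-1}$ be independent and uniform in $\{0,\dots,A\}$, where $A=A(n)\geq1$. As $n\to\infty$, the probability that $\sum a_i\Lambda_i$ is universal tends to $1$ if $A\leq n/(\log n)^{25}$, and to $0$ if $A/n\to\infty$.
\end{Cor}

\begin{proof}
In the second case, with probability tending to $1$, no coefficient equals $1$, so that $\Sigma(1)=0$. In the first case, Chernoff's bound shows that, with probability tending to $1$, each value occurs at least $n/(4A)$ times. Then $\Sigma(y)\geq ny/(4A)$ for $y\leq A$, and $\ell\geq n/4$.

For $A\leq y\leq\ell$, the first assertion of Lemma \ref{short}, which holds for every weight, applies with $k=\min(\lfloor y/A\rfloor,\lfloor n/2\rfloor)\geq y/(3A)$. It gives $\Sigma(y)/y\geq\ell/(18A)$. Hence $\gamma(\Lambda)\geq n/(72A)\geq(\log n)^{25}/72$, and Theorem \ref{main} applies.
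\end{proof}

\section{Universality of the entropy in affine type $C_n^{(1)}$}\label{s5}

Let $G$ be an abelian group of order $2n+1$. Its nonzero elements fall into $n$ \emph{classes} $\{x,-x\}$. Let $\cC\subseteq G^n$ be the set of vectors having exactly one coordinate in each class.

By \cite[\S\S5.2--5.3]{CGJL}, the entropies of the affine permutations of type $C_n^{(1)}$ are the numbers $\sum a_i^2$, where $a\in\Z^n$ is such that $a+(1,\dots,n)$ reduces to an element of $\cC$, for $G=\Z/(2n+1)\Z$. Signed permutations preserve $\sum a_i^2$ and act transitively on $\cC$. So we obtain the same numbers by asking only that $a$ reduce to an element of $\cC-\cC$.

\subsection{The prime power case}

When $|G|$ is prime, the next theorem is proved in \cite[\S5.4]{CGJL} with the Combinatorial Nullstellensatz. We instead isolate a $p$-adically dominant term in a determinant, as Thomas \cite{Thomas} did for circulants. A related determinant, indexed by the lines of a finite vector space, appears in \cite{EZ}.

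\begin{Th}\label{hall}
If $q=2n+1$ is a power of a prime $p$, then $\cC-\cC=G^n$.
\end{Th}

\begin{proof}
For $a\in G$, let $M_a$ act on the odd functions $f\colon G\to\mathbb{Q}$ by $(M_af)(x)=f(x+a)+f(x-a)$. This space has a basis indexed by the classes. In the row of $\pm x$, the matrix of $M_a$ vanishes outside the columns of $\pm(x+a)$ and $\pm(-x+a)$.

Fix $(a_1,\dots,a_n)\in G^n$, and let $D$ be the coefficient of $X_1\cdots X_n$ in $\det(\sum X_iM_{a_i})$. If $D\neq0$, a nonzero term of the determinant provides $x\in\cC$ with $(x_i+a_i)_i\in\cC$. So it suffices to prove that $D\neq0$.

Polarising the expression of a determinant in terms of traces gives
\[
D=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\prod_{B}\tr\Big(\prod_{i\in B}M_{a_i}\Big),
\]
where $B$ runs over the cycles of $\pi$. On the space of all functions on $G$, a translation has trace $0$ or $q$, and its composite with $x\mapsto-x$ has trace $1$. Projecting onto the odd functions, we find that the trace attached to $B$ is $2^{|B|-1}(q\zeta_B-1)$. Here $\zeta_B\in\Z[1/2]$ is the proportion of choices of signs for which $\sum_{i\in B}\pm a_i=0$. Therefore
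\[
\frac{D}{(-2)^n\,n!}=\frac1{n!}\sum_{\pi\in\mathfrak S_n}\prod_B\Big(\frac12-\frac{q\zeta_B}2\Big).
\]

Expand the products, and group the terms according to the supports $B_1,\dots,B_r$ of the cycles contributing $-q\zeta_B/2$. The other cycles are summed by the identity
\[
\sum_{\pi\in\mathfrak S_k}2^{-\#\mathrm{cycles}(\pi)}=k!\binom{2k}k4^{-k}.
\]
The group with $r=0$ contributes $\binom{q-1}n4^{-n}$, which is a $p$-adic unit since $\binom{q-1}{n}\equiv(-1)^n\pmod p$. For $r\geq1$, put $b_i=|B_i|$ and $n_i=n-b_1-\dots-b_{i-1}$. The corresponding group contributes a $p$-adic integer times
\[
q^r\,\frac{n_{r+1}!\,\prod_i(b_i-1)!}{n!}=\prod_{i=1}^r\frac{q}{b_i\binom{n_i}{b_i}}
=\prod_{i=1}^r\ q\int_0^1x^{b_i-1}(1-x)^{n_i-b_i}\,dx .
\]
Each integral is an integer combination of $1,\frac12,\dots,\frac1n$, and $n<q$. So each factor has positive $p$-adic valuation. It follows that $D/n!$ is a $p$-adic unit.
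\end{proof}

\subsection{The general case}

For an arbitrary modulus, we only need vectors with few nonzero coordinates.

\begin{Lem}\label{sparse}
If $a\in G^n$ has $k$ nonzero coordinates and $2k\leq n+2$, then $a\in\cC-\cC$.
\end{Lem}

\begin{proof}
We construct couples $(x_i,y_i)$ with $y_i-x_i=a_i$, so that the $x_i$ and the $y_i$ always occupy the same set of classes, without repetition. For each class occurring an odd number of times in $a$, pick one occurrence $a_i$ and give it the couple $(-a_i/2,a_i/2)$. These couples occupy distinct classes.

Since $\cC-\cC$ is stable under sign changes, we may assume that the other nonzero coordinates are grouped two by two as $e,-e$. We treat these groups in turn, giving them the couples $(u,u+e)$ and $(u+e,u)$, where $u$ and $u+e$ lie in two distinct unoccupied classes. At most $k-2$ classes are occupied at that moment. They exclude at most $4(k-2)$ values of $u$, and we must also exclude $0$, $-e$ and $-e/2$. As $4k-5<2n+1$, a suitable $u$ exists.

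Finally, the zero coordinates receive couples $(u,u)$ in the remaining classes.
\end{proof}

\begin{Th}\label{typeC}
The entropy of affine permutations of type $C_n^{(1)}$ is universal if and only if $n\geq4$.
\end{Th}

\begin{proof}
For $n\leq3$, the integer $7$ is not a sum of $n$ squares. For $n\geq4$, Lagrange's theorem writes any $N\in\N$ as $\sum a_i^2$, where $a\in\Z^n$ has at most four nonzero coordinates. The reduction of $a$ modulo $2n+1$ lies in $\cC-\cC$, by Lemma \ref{sparse} if $n\geq6$, and by Theorem \ref{hall} if $2n+1$ is $9$ or $11$.
\end{proof}

\end{document}
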